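\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\im}{\mathrm{Im}\,}
\begin{document}

\title{\sf General scalar interaction in the $n=4$ supersymmetric FRW model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all interactions of two or more complex chiral supermultiplets with
the scale factor that are allowed by $n=4$ local time supersymmetry, at
second order in derivatives and with the standard fermionic kinetic terms.
The Hermitian metric and the potential of the scalars are arbitrary at the
outset, and closure of the constraints leaves three explicit families. In
the flat Einstein--scalar model the parameter $\alpha$ of the
Tkach--Rosales--Socorro potential remains free. In a curved universe, apart
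from an exceptional class of non-K\"ahler models, closure requires $k=1$, a
K\"ahler metric and $\alpha=1$. The scalar sector of $N=1$ supergravity thus
follows from time supersymmetry alone.
\end{abstract}

\newpage

Supersymmetric cosmological models are obtained in two ways. One can reduce
four-dimensional supergravity on a homogeneous space$^{1,2}$, which gives
four supersymmetry constraints and an $SU(2)$ Lorentz constraint. One can
also supersymmetrize the minisuperspace action directly$^{3,4}$. The second
way makes no use of space-time supersymmetry, and it is natural to ask how
much of supergravity it recovers.

Tkach, Rosales and Socorro$^5$ coupled scalars on a K\"ahler manifold to the
FRW model with $n=2$ local time supersymmetry. They found the potential
$e^{\alpha G}(\alpha^2G^AG_A-3)$, where $G$ is the K\"ahler function and
$\alpha$ is arbitrary. In terms of a K\"ahler potential $K$ and a holomorphic
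function $W$, with $e^{\alpha G}=e^{\alpha K}|W|^2$, it reads
\begin{equation}
V_\alpha=e^{\alpha K}\left(|\partial W+\alpha W\partial K|^2-3|W|^2\right).
\label{Va}
\end{equation}
Supergravity$^6$ corresponds to $\alpha=1$, and in later work$^7$ the
selection of this value was attributed to space-time supersymmetry. Pashnev,
Rosales, Tkach and Tsulaia$^8$ constructed the $n=4$ model for the scale
factor alone and left the coupling to matter as an open problem. The models
with matter of refs.~[1,2] inherit their geometry and potential from four
dimensions, so they do not show which couplings are possible. In rigid
theories the link between four supercharges and K\"ahler geometry goes back
to Zumino$^9$, and algebras that close on $SU(2)$ generators are known from
the K\"ahler oscillator$^{10}$.

In this paper we solve the closure conditions of the $n=4$ model with $m\ge2$
complex scalars, without assuming a K\"ahler metric or a superpotential.
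There are three results. Statement I lists all solutions, for an arbitrary
dependence of the potential on the scale factor. Statement II selects those
with a K\"ahler metric whose bosonic part is the Einstein--scalar action:
every $\alpha$ is allowed for $k=0$, only $\alpha=1$ for $k=1$, and there is
no solution for $k=-1$. Statement III shows that for $k\neq0$ the K\"ahler
property is itself forced, unless the potential obeys a special differential
equation. Examples show that neither this exception nor the condition
$m\ge2$ can be removed. The analysis is classical, and all functions are
smooth.

We start from the Einstein--scalar action, in units with $8\pi G_N=1$,
\begin{equation}
S=\int\left(-\frac{3R\dot R^2}{N}+3kNR
+\frac{R^3}{N}g_{A\bar B}\dot z^A\dot{\bar z}^{\bar B}
-NR^3V(z,\bar z)\right)dt ,
\label{action}
\end{equation}
where $A=1,\dots,m$ and $g_{A\bar B}(z,\bar z)$ is any positive Hermitian
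metric. Put $x=\sqrt{12}\log R$ and denote $\partial/\partial x$ by a prime.
After multiplication by $R^3$ the Hamiltonian constraint is
\begin{equation}
H_0=-p_x^2+g^{A\bar B}p_Ap_{\bar B}+U ,
\label{H0}
\end{equation}
with
\begin{equation}
U=R^6V-3kR^4 .
\label{UE}
\end{equation}
We first allow an arbitrary function $U(x,z,\bar z)$, and impose (\ref{UE})
afterwards.

The superpartners are the doublets $\lambda_a,\bar\lambda_a$ of the scale
factor and $\chi^A_a,\bar\chi^{\bar A}_a$ of the scalars, $a=\pm$. The matter
fermions are as many as in ref.~[5]. The standard kinetic terms$^{2,5,8}$
give, as the only nonzero brackets among the fermions,
\begin{equation}
\{\lambda_a,\bar\lambda_b\}=-\epsilon_{ab},\qquad
\{\chi^A_a,\bar\chi^{\bar B}_b\}=\epsilon_{ab}\,g^{A\bar B}.
\label{br}
\end{equation}
The bosonic momenta commute with the components of the fermions in a unitary
frame, and $\{p_x,x\}=1$, $\{p_A,z^B\}=\delta_A^B$. The usual factor $i$ has
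been absorbed in the odd variables, so that conjugation preserves the order
of factors. A tilde denotes conjugation followed by an $SU(2)$ rotation
through $\pi$. It is an antilinear automorphism of the bracket, which acts on
the fermions by $\lambda_a\to\bar\lambda_a\to-\lambda_a$ and
$\chi_a\to\bar\chi_a\to-\chi_a$. The $SU(2)$ generators $J_\pm,J_3$ rotate
the index $a$.

We give dimension $0$ to the coordinates, $1/2$ to the fermions and $1$ to
the momenta. The four supercharges are $Q_a$ and $\tilde Q_a$, with
\begin{equation}
Q_a=\lambda_ap_x+\chi^A_ap_A+\vartheta_a+C_a .
\label{Q}
\end{equation}
Here $\vartheta_a$ and $C_a$ are arbitrary doublets, linear and cubic in the
fermions, with coefficients depending on $x,z,\bar z$. This is the general
doublet of dimension at most $3/2$ that takes $x$ to $\lambda_a$, takes $z^A$
to $\chi_a^A$, and commutes with $\bar z^{\bar A}$. Let $\epsilon_{ab}H$ be
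the antisymmetric part of $\{Q_a,\tilde Q_b\}$. We call (\ref{Q}) an
{\it $n=4$ extension} of (\ref{H0}) if
\begin{enumerate}
\item[(a)] $H$ reduces to $H_0$ when the fermions vanish;
\item[(b)] $H,Q_a,\tilde Q_a$ and $J$ are first class, and the bracket of two
supercharges is a sum of multiples of these constraints, each term having
dimension at most 2.
\end{enumerate}
Field-dependent structure functions are allowed. The first-order action with
a Lagrange multiplier for each constraint is then invariant under time
reparametrizations, four local supersymmetries and local $SU(2)$ rotations.

Since $H_0$ has no term linear in the momenta, condition (a) is equivalent to
\begin{equation}
\vartheta_a=is\lambda_a+\bar w\bar\lambda_a+\bar F_{\bar A}\bar\chi^{\bar A}_a,
\qquad U=|F|^2-|w|^2-s^2 ,
\label{UF}
\end{equation}
with $s$ real and $|F|^2=g^{A\bar B}F_A\bar F_{\bar B}$.

To treat condition (b) we regard the components with $a=+$ as one-forms, and
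drop their index. The components with $a=-$ are their conjugate momenta. A
form has type $(p,q)$ if it contains $p$ of the $\lambda,\chi^A$ and $q$ of
the $\bar\lambda,\bar\chi^{\bar A}$. The operators $\cF$ and $\bar\cF$
multiply it by $p$ and $q$, and $\cN=\cF+\bar\cF$. A bar denotes ordinary
conjugation of forms, and
\[
\partial=\chi^A\partial_A,\qquad
\omega=g_{A\bar B}\chi^A\bar\chi^{\bar B},\qquad
\Omega=\omega-\lambda\bar\lambda .
\]
A phase space function that is at most linear in the even and odd momenta
defines a first-order differential operator on forms, and brackets become
graded commutators. Up to normalization $J_+$ is $\Omega$ and $J_3$ is $\cN$.
This is the known identification of the rotation group with the Lefschetz
$sl(2)$ algebra$^{11}$. The supercharge $Q_+$ becomes $\cQ=\delta+\vartheta$,
where $\delta$ is an odd derivation of degree one with
\begin{equation}
\delta x=\lambda,\qquad \delta z^A=\chi^A,\qquad
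\delta\bar z^{\bar A}=0,\qquad \delta\Omega=0 .
\label{delta}
\end{equation}
The last equation says that $Q_+$ is the upper component of a doublet.

We write $\equiv$ for equality up to multiples of $\Omega$. The brackets
$\{Q_+,Q_+\}$ and $\{Q_+,\tilde Q_+\}$ have $J_3$-weight one. At this weight
and at dimension at most 2, no multiple of $H$, $Q_-$, $\tilde Q_-$ or $J_-$
can occur. Hence (b) implies
\begin{equation}
\cQ^2\equiv\theta\cQ+\theta_1\tilde\cQ+Z_1\cN,\qquad
\{\cQ,\tilde\cQ\}\equiv\theta_2\tilde\cQ+\tilde\theta_2\cQ+Z_2\cN ,
\label{clos}
\end{equation}
with one-forms $\theta,\theta_1,\theta_2$ and two-forms $Z_1,Z_2$. The second
equation has been averaged with its image under the tilde.

Conversely, (\ref{clos}) implies (b). Rotations and the tilde give all
brackets of supercharges except the one that defines $H$. The bracket
$\{Q_+,H\}$ is a combination of constraints by the Jacobi identity
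$2\{Q_+,\{Q_+,\tilde Q_-\}\}=\{\{Q_+,Q_+\},\tilde Q_-\}$, and the remaining
brackets follow by symmetry.

From now on $m\ge2$. Then $\Omega$ has rank at least six, and multiplication
by $\Omega$ is injective on forms of degree at most two. In particular, a
product of two one-forms is $\equiv0$ only if it vanishes. We also need the
following fact.

{\it $(*)$ Let $Z$ be a two-form with $Ze_1\equiv Ze_2\equiv0$ for independent
one-forms $e_1,e_2$. Then $Z$ is congruent to a multiple of $e_1e_2$. If also
$Ze_3\equiv0$ for a third independent one-form, then $Z\equiv0$.}

Indeed, $Ze_i=\Omega\tau_i$ gives $\Omega\tau_ie_i=0$, so $\tau_i=b_ie_i$ and
$Z-b_i\Omega$ is divisible by $e_i$. Then $(b_i-b_j)\Omega$ has rank at most
four, so the $b_i$ are equal. Thus a single two-form $Z-b_1\Omega$ is
divisible by all the $e_i$, which proves both claims.

We now reduce (\ref{clos}) to differential equations. Applied to
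$\bar z^{\bar A}$, its first equation gives $\theta_1\bar\chi^{\bar A}=0$ for
all $A$, so $\theta_1=0$. Put $D=\delta-\theta\cN$, $\cP=D+\vartheta$ and
$\mu=\theta_2-\theta$. Since
$\{\cQ,\theta\cN\}=(\delta\theta)\cN+\theta\cQ$, the equations become, with
new $Z_1$ and $Z_2$,
\begin{equation}
\cP^2\equiv Z_1\cN,\qquad
\{\cP,\tilde\cP\}-\mu\tilde\cP-\tilde\mu\cP\equiv Z_2\cN .
\label{closP}
\end{equation}
These are identities between first-order operators. It is therefore enough to
test their derivation parts on the coordinates and on the fermions, and to
compare their terms without derivatives.

On the coordinates they give
\begin{equation}
D\lambda\equiv D\chi^A\equiv0,\qquad
D\bar\chi^{\bar A}\equiv\mu\bar\chi^{\bar A},\qquad
D\bar\lambda=\mu\bar\lambda+T,\qquad \tilde T\equiv T ,
\label{coord}
\end{equation}
where the third equation defines the two-form $T$. Equivalently,
\begin{equation}
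D\equiv d+\mu\bar\cF,\qquad
d=\lambda\partial_x+\partial+T\frac{\partial}{\partial\bar\lambda}.
\label{d}
\end{equation}
By (\ref{delta}), $d\Omega=\partial\omega+\lambda T$ is a multiple of
$\Omega$. The terms without $\lambda$ show that
\begin{equation}
\partial\omega=\ell\omega,\qquad d\Omega=(\ell+h\lambda)\Omega ,
\label{lee}
\end{equation}
where $\ell=\ell_A(z,\bar z)\chi^A$ and $h$ is a function. The terms with
$\lambda$ then give $T=h\omega+\ell\bar\lambda+\lambda\tau$ for some one-form
$\tau$. Changing $T$ by a multiple of $\Omega$, we may take $\tau$ free of
$\lambda,\bar\lambda$. The condition $\tilde T\equiv T$ then yields
\begin{equation}
T=h\omega+\ell\bar\lambda+\lambda\bar\ell,\qquad h\ \mbox{real}.
\label{T}
\end{equation}
Thus $\bar T=-T$, and $d$ raises the type by $(1,0)$. We write
$\mu=\sigma+\bar\nu$ and $\xi=w\lambda+F$, where $\sigma,\nu$ have type
$(1,0)$ and $F=F_A\chi^A$. Then
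\[
\tilde\mu=\bar\sigma-\nu,\qquad \tilde D\equiv\bar d+\tilde\mu\cF,\qquad
\vartheta=is\lambda+\bar\xi,\qquad\tilde\vartheta=-is\bar\lambda-\xi .
\]

On the fermions we have $D^2\lambda\equiv D^2\chi^A\equiv0$, so $Z_1\equiv0$
by $(*)$. Moreover
\[
D^2\bar\chi^{\bar A}\equiv(D\mu)\bar\chi^{\bar A},\qquad
D^2\bar\lambda\equiv(D\mu)\bar\lambda+dT,\qquad
D\mu\equiv d\sigma+d\bar\nu+\sigma\bar\nu .
\]
As $D\mu$ has no $(0,2)$ part, $(*)$ gives $D\mu\equiv0$, and then
$dT\equiv0$. The derivation $\{D,\tilde D\}-\mu\tilde D-\tilde\mu D$ takes
$\chi^A,\lambda,\bar\chi^{\bar A},\bar\lambda$ to $E_1\chi^A$,
$E_1\lambda-dT$, $E_2\bar\chi^{\bar A}$, $E_2\bar\lambda+\bar dT$, where
\begin{align*}
E_1&\equiv D\tilde\mu-\mu\tilde\mu
\equiv d\bar\sigma+\bar\nu\nu-(d\nu-\sigma\nu),\\
E_2&\equiv\tilde D\mu-\tilde\mu\mu
\equiv\bar d\sigma+\nu\bar\nu+(\bar d\bar\nu-\bar\sigma\bar\nu).
\end{align*}
By $(*)$, $E_1\equiv Z_2\equiv E_2$. Finally, the terms of (\ref{closP})
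without derivatives are $D\vartheta\equiv0$ and
$(D-\mu)\tilde\vartheta+(\tilde D-\tilde\mu)\vartheta\equiv0$. Separating all
these equations by type, we obtain
\begin{align}
&dT\equiv0,\label{S1}\\
&d\sigma=0,\qquad d\bar\sigma-\bar d\sigma\equiv2\nu\bar\nu,\label{S2}\\
&d\nu=\sigma\nu,\qquad d\bar\nu+\sigma\bar\nu\equiv0,\label{S3}\\
&d\xi=\sigma\xi,\qquad d\bar\xi+\sigma\bar\xi\equiv0,\qquad\nu\xi=0,\label{S4}\\
&\partial s=0,\qquad
2i(s'\lambda\bar\lambda+sT)\equiv\nu\bar\xi+\bar\nu\xi .\label{S5}
\end{align}

The same formulas prove sufficiency, for any $m$. Let $T=-\bar T$ have type
$(1,1)$, let $d\Omega\equiv0$, and let (\ref{S1})--(\ref{S5}) hold. Then
$D=d+\mu\bar\cF$ satisfies (\ref{closP}). Defining $\theta$ by
$D\Omega=-2\theta\Omega$, we find that
\begin{equation}
\cQ=d+\mu\bar\cF+\theta\cN+is\lambda+\bar\xi
\label{Qsol}
\end{equation}
satisfies (\ref{delta}) and (\ref{clos}).

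We turn to the solution of this system. We assume that the scalars interact
with the scale factor, in the sense that $\partial U'\ne0$. Write
$\sigma=\sigma_0\lambda+\sigma_1$, with $\sigma_1$ free of $\lambda$. The
$\chi\bar\lambda$, $\lambda\bar\chi$ and $\lambda\chi$ components of
(\ref{S4}) are
\begin{equation}
\partial\bar w+(\ell+\sigma_1)\bar w=0,\quad
\bar F'+\bar w\bar\ell+\sigma_0\bar F=0,\quad
F'-\partial w=\sigma_0F-w\sigma_1 .
\label{comp}
\end{equation}
If $F=0$ on an open set, they give $\partial|w|^2=0$. If $w=0$ on an open
set, they give $(|F|^2)'=0$. Since $s=s(x)$, both cases contradict
$\partial U'\neq0$. We therefore work on the dense open set where $w$ and $F$
are nonzero. Multiplying $Q_a$, $\lambda_a$ and $\chi_a^A$ by a common
field-dependent phase preserves (\ref{br}) and (\ref{Q}), after a shift of
the momenta by fermion bilinears. We use this freedom to make $w>0$.

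Eliminating $F'$ and $\partial w$ from (\ref{comp}) gives
$w\sigma_1=(\re\sigma_0)F$. Together with $\nu\xi=0$ this means
\begin{equation}
\sigma=r\xi+ij\lambda,\qquad \nu=c\,\xi ,
\end{equation}
with real functions $r,j$ and a complex function $c$. By (\ref{S5}),
$(\im c)F\bar F$ is proportional to $\omega$, so $c$ is real. By (\ref{S3})
and (\ref{S4}), $dc\,\bar\xi\equiv0$, so $c$ is constant. What remains of
(\ref{S5}) is
\begin{equation}
s\ell=0,\qquad s'+hs=0 .
\label{s}
\end{equation}

To solve (\ref{S2}), put
$\rho=dr-(r^2+c^2)\xi=\rho_0\lambda+\rho_1$, where $\rho_0$ is real, and put
$\pi=i(jrF-\partial j)$. Since $d\xi=ij\lambda F$, the terms of $d\sigma=0$
that contain $\lambda$ give $\pi=w\rho_1-\rho_0F$. By (\ref{S4}),
\[
d\bar\sigma\equiv(\rho+c^2\xi-ijr\lambda)\bar\xi-i\,dj\,\bar\lambda-ijT .
\]
The second equation of (\ref{S2}) therefore reads
\[
\rho\bar\xi+\xi\bar\rho+\pi\bar\lambda+\lambda\bar\pi\equiv0 .
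\]
Its $\chi\bar\lambda$ component is $2w\rho_1=0$, and the rest is
$2w\rho_0\lambda\bar\lambda\equiv0$. Hence $\rho=0$, which is the Riccati
equation
\begin{equation}
dr=(r^2+c^2)\,\xi .
\label{ric}
\end{equation}

Near each point of a dense open set, $r^2+c^2$ is either positive or
identically zero. If it is positive, (\ref{ric}) gives $d\xi=0$, so $j=0$.
For $c\ne0$ we put $r=|c|\sinh X$. For $c=0$ we put $r=-e^{-X}$, after
reversing the signs of $\xi$ and $r$ by a constant phase if necessary. In
both cases $X$ is real and
\begin{equation}
\xi=f(X)\,dX,\qquad\sigma=-d\log f,\qquad\nu=c\,\xi ,
\label{sol}
\end{equation}
with $f=1/(|c|\cosh X)$ or $f=e^X$. If instead $r=c=0$, then $\pi=0$ gives
$j=j(x)$. The form $e^{-i\int j\,dx}\xi$ satisfies (\ref{S4}) with
$\sigma=0$, and gives the same $U$. By integration in $x$ and the Dolbeault
lemma it equals $dX$ for a complex function $X$. This is (\ref{sol}) with
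$f=1$.

In all three cases $X'\ne0$, and (\ref{S4}) reduces to $d\bar d\bar X\equiv0$.
In components,
\begin{equation}
\partial X'=-\ell X',\qquad\bar\partial X'=-\bar\ell X',\qquad
X_{A\bar B}+(X''+hX')g_{A\bar B}=0 ,
\label{X}
\end{equation}
where $X_{A\bar B}=\partial_A\partial_{\bar B}X$. The form $\ell+\bar\ell$ is
real and independent of $x$, so the first two equations give
\begin{equation}
X=\Gamma(x)\,\Phi(z,\bar z)+\Psi(z,\bar z),\qquad\Phi>0,\qquad\Gamma'\neq0,
\label{sep}
\end{equation}
and $\ell=-\partial\log\Phi$. By (\ref{lee}), the metric $\Phi g_{A\bar B}$
is K\"ahler. From (\ref{T}) we find
\begin{equation}
dT=\lambda\,\Phi^{-1}\partial\bar\partial\Phi+(h'\lambda+\partial h)\,\omega .
\label{dT}
\end{equation}
This has no $\chi\lambda\bar\lambda$ term, so (\ref{S1}) requires it to be
proportional to $\lambda\Omega=\lambda\omega$. Hence $h=h(x)$. The last
equation of (\ref{X}), taken at two different values of $\Gamma$, now gives
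\begin{equation}
\Phi_{A\bar B}=c_1\Phi g_{A\bar B},\qquad
\Psi_{A\bar B}=c_2\Phi g_{A\bar B},
\label{geom}
\end{equation}
with constants $c_1$ and $c_2$. Together with (\ref{s}) there remain
\begin{equation}
\Gamma''+h\Gamma'+c_1\Gamma+c_2=0,\qquad s'+hs=0,\qquad s\,\partial\Phi=0 .
\label{ode}
\end{equation}

Conversely, let $\Phi g_{A\bar B}$ be K\"ahler and let (\ref{sep}),
(\ref{geom}) and (\ref{ode}) hold. Then $d\Omega\equiv0$ and
$d\bar d\bar X\equiv0$, and (\ref{dT}) equals $(c_1+h')\lambda\Omega$. The
forms (\ref{sol}) satisfy (\ref{S3})--(\ref{S5}) and $d\sigma=0$. The second
equation of (\ref{S2}) becomes $(\log f)_{XX}=-c^2f^2$, which holds for each
of the three functions $f$. We have proved the following.

\medskip
{\bf I.} {\it Let $m\ge2$ and $\partial U'\ne0$. If (\ref{H0}) has an $n=4$
extension, then near every point of a dense open set
\begin{equation}
U=f(X)^2\left(|\partial X|^2-|X'|^2\right)-s^2 ,
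\label{Ugen}
\end{equation}
where $X$ has the form (\ref{sep}), the metric $\Phi g_{A\bar B}$ is
K\"ahler, and (\ref{geom}), (\ref{ode}) hold with real $h(x)$ and $s(x)$.
Either $f=1$, or $\Gamma$ and $\Psi$ are real and $f$ is $e^X$ or a positive
multiple of $1/\cosh X$. Conversely, all such data define an $n=4$ extension
through (\ref{T}), (\ref{Qsol}) and (\ref{sol}).}
\medskip

Next we require $U$ to have the Einstein form (\ref{UE}), with
$\partial V\ne0$. Suppose first that $g_{A\bar B}$ is K\"ahler, as in
ref.~[5]. Then we can set $\Phi=1$ and $c_1=0$. With $\gamma=\Gamma'$ and
$q=|\partial\Psi|^2>0$, the condition is
\begin{equation}
f(\Gamma+\Psi)^2\,(q-|\gamma|^2)=R^6V+s^2-3kR^4 .
\label{fe}
\end{equation}
The case $f=1$ is impossible, since it gives $\partial U'=0$.

The case $f\propto1/\cosh X$ is impossible too. Choose a curve in the scalar
manifold along which both $\Psi$ and $V$ have nonzero derivative, and
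parametrize it by $u=e^{2\Psi}$. Then (\ref{fe}) has the form
\[
b_1(x)\,\frac{u\,[q(u)-\gamma^2]}{(u+e^{-2\Gamma})^2}=V(u)+b_2(x),
\qquad b_1>0 .
\]
Subtracting this equation at two values of $x$ shows that $q(u)$ is rational.
So is $V(u)$, and the equation holds for complex $u$. For all but finitely
many $x$ the function $V$ is regular at $u=-e^{-2\Gamma}$, so $q-\gamma^2$
and $dq/du$ both vanish there. Hence $q$ is constant and equal to $\gamma^2$.
This makes $V$ constant along the curve, a contradiction.

There remains $f=e^X$. Put $\alpha=2c_2$. By (\ref{geom}), $2\Psi-\alpha K$
is pluriharmonic, so $e^{2\Psi}=4e^{\alpha K}|W|^2$ with $W$ holomorphic. In
this notation $e^{2\Psi}(q-\frac34)$ is exactly the potential (\ref{Va}).
Note that $R^3=e^{\beta x}$ with $\beta=\sqrt3/2$.

If $\gamma$ is constant we may take $\Gamma=\gamma x$. Applying $\partial$ to
(\ref{fe}) gives $\gamma=\beta$ and $V=V_\alpha-v$ with a constant $v$. By
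(\ref{ode}), $h=-\alpha/\sqrt3$ and $s=s_0R^{2\alpha}$. What is left of
(\ref{fe}) is
\begin{equation}
s_0^2R^{4\alpha}=3kR^4+vR^6 .
\label{key}
\end{equation}
For $k\ne0$ this requires $k=1$, $\alpha=1$ and $v=0$. For $k=0$ it requires
either $s_0=v=0$, or $\alpha=3/2$ and $v=s_0^2$.

If $\gamma$ is not constant, we pass to an interval where $\gamma'\neq0$.
Divide (\ref{fe}) by $e^{2\Gamma}$ and take two values of $x$ with different
$\gamma^2$. This gives $V=v_0e^{2\Psi}+v_1$ and $q=q_0+q_1e^{-2\Psi}$, with
constant coefficients and $v_0\ne0$. Consequently
\begin{equation}
e^{2\Gamma}(q_0-\gamma^2)=v_0R^6,\qquad
\frac{q_1v_0}{q_0-\gamma^2}=v_1+\frac{s^2}{R^6}-\frac{3k}{R^2}.
\label{two}
\end{equation}
The logarithmic derivative of the first equation is
$\gamma\gamma'=\Pi(\gamma)$, where $\Pi=(\gamma-\beta)(q_0-\gamma^2)$. With
$\gamma$ as the independent variable, and using (\ref{ode}),
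\[
x=\int\frac{\gamma\,d\gamma}{\Pi},\qquad
s=s_0\,\gamma\,\exp\int\frac{c_2\,d\gamma}{\Pi}.
\]
The second equation of (\ref{two}) is thus an identity between analytic
functions of $\gamma$. We continue it to $\gamma\to\infty$ along a complex
path that avoids the zeros of $\Pi$. There
$x=x_\infty+\gamma^{-1}+O(\gamma^{-2})$, so all terms are bounded except
$s^2/R^6$. Hence $s_0=0$. The terms of order $\gamma^{-1}$ then give $k=0$,
and it follows that $q_1=v_1=0$. Conversely, if $k=0$, $q=q_0$ and
$V=v_0e^{2\Psi}$, any local solution of the first equation of (\ref{two})
with $\Gamma'\ne0$ gives an extension with $s=0$. We collect these cases.

\medskip
{\bf II.} {\it Let $m\ge2$, let the metric be K\"ahler, and let
$\partial V\neq0$. If the model (\ref{action}) has an $n=4$ extension, then
near every point of a dense open set one of the following holds:
\begin{enumerate}
\item[(i)] $k=1$ and $V=V_{\alpha=1}$;
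\item[(ii)] $k=0$ and $V=V_\alpha$, with $\alpha$ any real number;
\item[(iii)] $k=0$ and $V=V_{\alpha=3/2}-v$, with a constant $v>0$;
\item[(iv)] $k=0$, $V$ is a constant multiple of $e^{\alpha K}|W|^2$, and
$|\partial\log W+\alpha\partial K|^2$ is constant.
\end{enumerate}
In each of these cases an extension exists locally. There is none for
$k=-1$.}
\medskip

In cases (i)--(iii) the extension exists for all $R>0$, and also at the zeros
of $W$. Put $Y=\beta x+\alpha K/2$ and take
\[
T=-\frac{\alpha}{\sqrt3}\,\omega,\quad\sigma=-dY,\quad\nu=0,\quad
\xi=e^{-Y}d(e^{2Y}W),\quad s=s_0R^{2\alpha}.
\]
Then $d\bar dY=0$ and $d\bar\xi+\sigma\bar\xi=2e^Y\bar W\,d\bar dY=0$, and
(\ref{S1})--(\ref{S5}) all hold. The supercharge (\ref{Qsol}) is
\begin{align}
\cQ={}&\lambda\left(\partial_x+is_0R^{2\alpha}\right)+\chi^A\partial_A
-\frac{\alpha}{\sqrt3}\,\omega\frac{\partial}{\partial\bar\lambda}
+\frac{\alpha}{2\sqrt3}\,\lambda\cN\nonumber\\
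&+\frac14\left(\sqrt3\,\lambda+\alpha\,\partial K\right)(\cF-\bar\cF)
\nonumber\\
&+R^3e^{\alpha K/2}\left(\sqrt3\,\bar W\bar\lambda+\bar\partial\bar W
+\alpha\bar W\bar\partial K\right),
\label{Qa}
\end{align}
and it gives $U=R^6V_\alpha-s_0^2R^{4\alpha}$. The parameter $\alpha$ thus
sets the power of $R$ in the last term, and that term is the spatial
curvature only when $\alpha=1$.

It remains to see whether a non-K\"ahler metric can evade this conclusion.
Let $k\ne0$, and work on an open set where $\partial\Phi$, $\partial V$ and
$V$ are nonzero. Then $s=0$, and with $y=R^2$ the Einstein form of
(\ref{Ugen}) is
\begin{equation}
|\Gamma\partial\Phi+\partial\Psi|^2-|\Gamma'|^2\Phi^2
=f(\Gamma\Phi+\Psi)^{-2}\,(Vy^3-3ky^2).
\label{nk}
\end{equation}

We first show that $f=1$. Otherwise $\Gamma$ is real, and as a function of
$x$ the left side lies in the span of $1,\Gamma,\Gamma^2,\Gamma'^2$. Choose
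ten points with distinct values $\Phi_i$ of $\Phi$ and distinct values
$V^{(i)}$ of $V$, and put $u_i=f(\Gamma\Phi_i+\Psi_i)^{-2}$. The first five
points give a nontrivial relation $\sum b_iu_i(V^{(i)}y-3k)=0$ with constant
$b_i$, and so do the last five. Eliminating $y$, we obtain
\[
\sum_{i\le5<j}b_ib_j\,(V^{(i)}-V^{(j)})\,u_iu_j=0 .
\]
This holds on an interval of $\Gamma$, and so for all real $\Gamma$. As
$\Gamma\to-\infty$, each $u_i$ behaves like a positive multiple of
$e^{-2\Phi_i\Gamma}$. Among the nonzero terms, the one with the largest
$\Phi_i$ and the largest $\Phi_j$ dominates, which is a contradiction.

With $f=1$, divide (\ref{nk}) by $\Phi^2$. It becomes
\begin{equation}
|\Gamma'|^2=A_1|\Gamma|^2+A_2\re\Gamma+A_3\im\Gamma+A_4+A_5y^2+A_6y^3,
\label{six}
\end{equation}
where the $A_i$ are real functions of the scalars, with
$A_1=|\partial\Phi|^2/\Phi^2$, $A_5=3k/\Phi^2$ and $A_6=-V/\Phi^2$. We claim
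that the points $(A_1,\dots,A_6)$ lie on a straight line.

Suppose they do not, and let $L$ be the real span of $1,y^2,y^3$. Differences
of (\ref{six}) show that two independent combinations of $|\Gamma|^2$,
$\re\Gamma$ and $\im\Gamma$ belong to $L$. Rotations and translations of the
$\Gamma$-plane preserve the form of (\ref{six}) and the values of $A_5,A_6$.
Using them we arrange that $\re\Gamma=P_1\in L$ with $P_1(0)=0$, and that
either $\im\Gamma\in L$ or $|\Gamma|^2=P_2\in L$.

In the first case a further translation gives
$\Gamma=\Gamma_2y^2+\Gamma_3y^3$. Since $y'=y/\sqrt3$, the coefficients of
$y^4$ and $y^6$ in (\ref{six}) give
$|\Gamma_2|^2(A_1-\frac43)=|\Gamma_3|^2(A_1-3)=0$. So $\Gamma$ is a multiple
of a single power of $y$.

In the second case we may assume that the polynomial
$\Delta=P_2-P_1^2=(\im\Gamma)^2$ is positive on our interval. By (\ref{six}),
the rational function $y^2(d\Delta/dy)^2/\Delta$ is a polynomial plus a
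multiple of $\sqrt\Delta$, so it has no poles. Also $\Delta$ has no term
linear in $y$. Hence $\Delta$ has no simple root. If $P_1\neq0$, then
$\Delta$ has degree 4 or 6 and is negative for large $y$, so it has a
positive root of odd multiplicity. Without simple roots this is possible only
if $\Delta\propto(y^2+b_1y+b_0)^3$. The absence of a linear term gives
$b_0b_1=0$. The three highest coefficients are those of $-P_1^2$, which gives
$b_1^2+4b_0=0$. Thus $b_0=b_1=0$, and there is no positive root after all.
Therefore $P_1=0$. Then $\Delta\in L$ is nonconstant and has no simple root,
so it is proportional to $y^2$ or $y^3$. Again $\Gamma$ is a multiple of a
single power of $y$.

But if $\Gamma\propto y^e$, equation (\ref{six}) expresses $A_5y^2+A_6y^3$
through $1,y^e,y^{2e}$. This is impossible because $A_5A_6\ne0$, and the
claim follows.

Since $A_5$ is not constant, $A_1$ and $A_6$ are affine functions of
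$\Phi^{-2}$. That is, $V=v_0\Phi^2+v_1$ and $|\partial\Phi|^2=q_0\Phi^2+q_1$,
with $v_0\neq0$. Hence, for some constants $a_i$,
\begin{equation}
g^{A\bar B}\partial_AV\partial_{\bar B}V=a_0+a_1V+a_2V^2 .
\label{exc}
\end{equation}
If $V$ satisfies no such equation on any open set, then $\ell=0$ on a dense
set, and the metric is K\"ahler everywhere.

For $k\neq0$ and a K\"ahler metric we can also remove the restriction to a
dense set. By case (i), on such a set the function $u=|w|^2/(3R^6)$ is
positive and has $u'=0$, $\log u$ is a K\"ahler potential, and
$V=u(|\partial\log u|^2-3)$. By continuity $u$ is independent of $x$
everywhere. The equation $\partial\sigma_1=0$ and the first equation of
(\ref{comp}) hold at every point, before any choice of phase. At fixed $x$ we
can write locally $\sigma_1=\partial\bar\varphi$, and then $W=e^{\varphi}w$
is holomorphic. Thus $u=e^K|W|^2$ with a smooth function $K$. On a dense set,
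and hence everywhere, $K$ is a K\"ahler potential and $V$ is given by
(\ref{Va}) with $\alpha=1$. This completes the proof of our main result.

\medskip
{\bf III.} {\it Let $m\ge2$ and $k\ne0$, and let $\partial V\neq0$ on a dense
set. Assume either that the metric is K\"ahler, or that $V$ satisfies no
equation (\ref{exc}) on any open set. Then the model (\ref{action}) has an
$n=4$ extension near every point of the scalar manifold, for $R$ in some
interval, if and only if $k=1$ and, near every point,
\begin{equation}
g_{A\bar B}=\partial_A\partial_{\bar B}K,\qquad
V=e^K\left(|\partial W+W\partial K|^2-3|W|^2\right)
\label{sugra}
\end{equation}
with $W$ holomorphic. In that case (\ref{Qa}) with $\alpha=1$ and $s_0^2=3$
is an extension for all $R>0$.}
\medskip

The restriction on $\alpha$ cannot in general be undone by changing $W$. Take
$K=\sum|z^A|^2$, $W=1$ and $\alpha\ne0,1$. Then
$e^{-K}V_\alpha=e^{(\alpha-1)K}(\alpha^2K-3)$, whose matrix of Taylor
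coefficients in $z$ and $\bar z$ is diagonal and of infinite rank. For any
potential (\ref{sugra}) with this metric, $e^{-K}V$ is a finite sum of
products of holomorphic and antiholomorphic functions, and so has finite
rank. This $V_\alpha$ therefore has an $n=4$ extension in the flat universe
and none in the closed one.

The exception (\ref{exc}) does occur. In statement I take $f=1$, $\Psi=s=0$,
$\Gamma=R^2+iR^3$, $h=-5/\sqrt{12}$, $c_1=1/2$ and $c_2=0$, so that
$g_{A\bar B}=2\Phi_{A\bar B}/\Phi$. Then (\ref{Ugen}) has the Einstein form
provided that
\begin{equation}
|\partial\Phi|^2=\tfrac13\Phi^2-3k,\qquad V=-3k-\tfrac5{12}\Phi^2 .
\end{equation}
For $\Phi$ depending on $u=\log\sum|z^A|^2$, the first condition is the
ordinary differential equation
$\Phi\Phi_u^2=2\Phi_{uu}(\frac13\Phi^2-3k)$. Its local solutions with
$\Phi>3$ and $\Phi_u>0$ give positive non-K\"ahler metrics. This works for
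either sign of $k$. In particular it gives an open universe with four
supercharges that obey the reality condition, whereas the actions of
refs.~[5,8] contain $\sqrt k$ and are not Hermitian for $k=-1$.

The condition $m\ge2$ is also necessary. For $m=1$ every three-form is a
multiple of $\Omega$, so $d\Omega\equiv0$ and (\ref{S1}) hold for any $T$.
Given any $U$, the Hamilton--Jacobi equation $X'^2=|\partial X|^2-U$ has
local real solutions with $X'\neq0$. Define $T$ by $d\bar dX=0$, which gives
$\bar T=-T$, and take $\xi=dX$ and $\sigma=\nu=s=0$. Then
(\ref{S1})--(\ref{S5}) hold. With one complex scalar, every metric and every
potential therefore has a local $n=4$ extension.

The same Hamilton--Jacobi equation is all that $n=2$ supersymmetry requires,
for any number of fields$^3$. The restrictions in statements I--III are thus
due to the second pair of supercharges. In (\ref{UF}) the curvature term $s$
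and the superpotential term $w$ enter through a sum of squares, so the cross
term $6\sqrt k\,e^{\alpha G/2}/R$ in the potential of ref.~[5] is absent. In
the closed universe $|w|=\sqrt3\,R^3e^{K/2}|W|$, where $e^{K/2}|W|$ is the
gravitino mass of supergravity$^6$.

We have not listed all the exceptional non-K\"ahler models of Einstein form,
although statement I contains them. Vector multiplets, which would add
$D$-terms to (\ref{sugra}), and the quantum ordering of the constraints are
left for future work.

\newpage
{\Large References}
\begin{enumerate}
\item A. Mac\'{\i}as, O. Obreg\'on and M.P. Ryan Jr., {\it Class. Quantum
Grav.} {\bf 4}, 1477 (1987); P.D. D'Eath and D.I. Hughes, {\it Phys. Lett.}
{\bf B214}, 498 (1988); {\it Nucl. Phys.} {\bf B378}, 381 (1992).
\item A.D.Y. Cheng, P.D. D'Eath and P.R.L.V. Moniz, {\it Quantization of a
locally supersymmetric Friedmann model with supermatter}, gr-qc/9406048.
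\item R. Graham, {\it Phys. Rev. Lett.} {\bf 67}, 1381 (1991); J. Bene and
R. Graham, {\it Supersymmetric homogeneous quantum cosmologies coupled to a
scalar field}, gr-qc/9306017.
\item O. Obreg\'on, J.J. Rosales and V.I. Tkach, {\it Phys. Rev.} {\bf D53},
R1750 (1996).
\item V.I. Tkach, J.J. Rosales and J. Socorro, {\it General scalar
interaction in the supersymmetric FRW model}, hep-th/9807058;
{\it Supersymmetric FRW model and the ground state of supergravity},
hep-th/9807083.
\item E. Cremmer, B. Julia, J. Scherk, S. Ferrara, L. Girardello and P. van
Nieuwenhuizen, {\it Nucl. Phys.} {\bf B147}, 105 (1979).
\item F. Aceves de la Cruz, J.J. Rosales, V.I. Tkach and J. Torres A.,
{\it SUSY cosmological models}, hep-th/0106007.
\item A. Pashnev, J.J. Rosales, V.I. Tkach and M. Tsulaia, {\it On the $n=4$
supersymmetry for the FRW model}, hep-th/0106257.
\item B. Zumino, {\it Phys. Lett.} {\bf B87}, 203 (1979).
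\item S. Bellucci and A. Nersessian, {\it Supersymmetric K\"ahler oscillator
in a constant magnetic field}, hep-th/0401232; E. Ivanov and S. Sidorov,
{\it Super K\"ahler oscillator from $SU(2|1)$ superspace}, arXiv:1312.6821.
\item J.M. Figueroa-O'Farrill, C. K\"ohl and B. Spence, {\it Supersymmetry
and the cohomology of (hyper)K\"ahler manifolds}, hep-th/9705161.
\end{enumerate}
\end{document}
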